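\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ES}{E_{S_\infty}}
\newcommand{\Gr}{\mathcal G}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Min}{Min}

\title[Graphs and Cantor minimal systems]{A short proof of Borel completeness\\for conjugacy of Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Dai, Deng, Shi, Wu and Yang that conjugacy of Cantor minimal systems has the Borel degree of graph isomorphism. Two explicit equations attach to each graph an almost one-to-one extension of a fixed Morse-type system, on which a product of finite symmetric groups acts. A graph isomorphism is a pointwise limit of finite permutations, and these permutations define a conjugacy. Conversely, asymptotic pairs force every conjugacy to come, up to a shift, from a sequence of finite permutations, and a subsequence converges to a graph isomorphism. The reduction is continuous.
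\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\N=\{0,1,2,\ldots\}$ and $C=2^{\N}$. By a \emph{system} we mean a nonempty compact metrizable space together with a homeomorphism. It is \emph{minimal} when all its orbits are dense. A \emph{conjugacy} is an equivariant homeomorphism between systems. The symbol $\cong$ denotes both conjugacy of systems and isomorphism of graphs. We give $\Homeo(C)$ the Polish topology of uniform convergence, and denote by $\Min(C)$ the $G_\delta$ set of its minimal elements.

A \emph{reduction} of an equivalence relation $E$ to an equivalence relation $F$ is a map $r$ such that $x\mathrel Ex'$ holds exactly when $r(x)\mathrel Fr(x')$. Two relations on standard Borel spaces are \emph{Borel bireducible} if there are Borel reductions in both directions. Among the orbit relations of Borel actions of the permutation group $S_\infty$ of $\N$, there is one to which all the others are Borel reducible; we denote it by $\ES$. The following classical fact is the only result on Borel reducibility that we use.

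\begin{proposition}\label{prop:graphs}
The isomorphism relation for simple graphs on $\N$ and the relation $\ES$ are Borel bireducible. Isomorphism of structures on $\N$ in any countable language has a Borel reduction to them \cite{FS,BK}; see \cite[pp.~492--493]{CG}.
\end{proposition}

Foreman asked whether conjugacy on $\Min(C)$ has this degree \cite[Open Problem~15]{Foreman}. Dai, Deng, Shi, Wu and Yang showed that it does \cite[Theorem~1.2]{DDSWY}. We give an elementary proof of their theorem, with a continuous reduction for the lower bound.

\begin{theorem}\label{thm:main}
There is a continuous reduction of isomorphism of graphs on $\N$ to conjugacy on $\Min(C)$. The latter relation is Borel bireducible with $\ES$.
\end{theorem}

\subsection{Earlier bounds and the first proof}

Camerlo and Gao determined the degree of conjugacy on all of $\Homeo(C)$ to be $\ES$ \cite[Theorem~5]{CG}. Two partial results for minimal systems preceded \cite{DDSWY}. The first is due to Kaya, and the second to Deka, Garc\'ia-Ramos, Kasprzak, Kunde and Kwietniak.

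\begin{proposition}\label{prop:background}
Equality of countable sets of reals has a Borel reduction to conjugacy on $\Min(C)$ \cite[Theorem~1.1]{Kaya}. The conjugate pairs form a complete analytic subset of $\Min(C)^2$ \cite[Corollary~1.2]{DGKKK}.
\end{proposition}

The proof in \cite{DDSWY} starts from the coding of graphs by profinite groups due to Kechris, Nies and Tent \cite{KNT}. It realizes finite quotient maps by a probabilistic construction of subshifts, controls their factor maps by criteria of Deka, and removes the dependence on a presentation by amalgamation. We need none of these steps. The graph is written directly into the system, and the conjugacies are given by a formula.

\subsection{Symmetric groups and Morse systems}

Our combinatorial idea comes from model theory. Laskowski and Ulrich proved Borel completeness for theories of cross-cutting equivalence relations by imitating each permutation of $\N$ with an element of a product of finite symmetric groups \cite[Theorem~2.1 and Lemma~2.4]{LU}. We use the same device.

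The closest dynamical construction is in a second paper of Dai, Deng, Shi, Wu and Yang \cite{DDSWY2}, which classifies conjugacy of minimal systems on arbitrary compact metrizable spaces up to Borel bireducibility. There a product of finite symmetric groups acts on a fixed Cantor minimal system, built from a Bratteli diagram, and sequences of permutations are lifted to almost one-to-one extensions. Our construction shares this outline. The extensions in \cite{DDSWY2} are not Cantor systems, however, and the encoded object is read from their nondegenerate connected components. In our extensions every nontrivial fibre is a convergent sequence, whatever the graph. What we add is an explicit base system whose asymptotic pairs give both its minimality and enough rigidity to recover the graph.

The dynamical tools are familiar. The base is a version of Keane's generalized Morse systems \cite{Keane} with values in a profinite group; for other minimal systems with large automorphism groups, see \cite{CP}. The extensions are of the semicocycle type used in \cite{DD}. Controlling automorphisms through asymptotic pairs is a standard method for subshifts of low complexity \cite{DDMP}.

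\subsection{Proof strategy}

Let $G=\prod_nG_n$, where $G_n$ is the symmetric group on $\{0,\ldots,n+1\}$. A point of our system consists of a $2$-adic integer $z$, a sequence in $G$, and a sequence of marks. At a time $t$ when $z+t$ has valuation $n$, the $G_n$-coordinate selects a pair of vertices, and the mark displays this pair if it is an edge. If $z+t=0$, the mark may be any edge.

An element $g\in G$ thus moves the pairs selected at valuation $n$ by $g_n$. When $g_n$ converges pointwise to a graph isomorphism, this action extends continuously to infinite valuation and gives a conjugacy. In the other direction, we show that every conjugacy acts on the base by some $g\in G$, up to a shift. Continuity at infinite valuation then makes a subsequence of $(g_n)$ converge to a graph isomorphism.

Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:systems} defines the systems and proves their minimality. Invariance and continuity of the assignment are shown in Section~\ref{sec:invariance}. The graph is recovered in Section~\ref{sec:recovery}.

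\section{Parameters and asymptotic pairs}\label{sec:prelim}

\subsection{Graphs and finite permutations}\label{sec:parameters}

Put $P=\{(i,j)\in\N^2:i\ne j\}$. We regard a graph on $\N$ as a symmetric subset of $P$ and call its elements \emph{edges}. Let $\Gr\subseteq2^P$ be the space of graphs without isolated vertices. Every graph in $\Gr$ has infinitely many edges.

Adjoining a new vertex adjacent to all old ones is a continuous reduction of graph isomorphism to isomorphism on $\Gr$. Indeed, if two vertices are each adjacent to all others, their transposition is an automorphism. An isomorphism of the enlarged graphs can therefore be modified to match the new vertices. From now on, $\Gamma$ and $\Delta$ denote members of $\Gr$.

Let $\overline P=P\cup\{\infty\}$ be the one-point compactification of the discrete set $P$, and let $\overline\Gamma=\Gamma\cup\{\infty\}$. For $e\in\overline P$, put
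\[
 [e]_\Gamma=\begin{cases}e,&e\in\Gamma,\\ \infty,&e\notin\Gamma.\end{cases}
\]
A map into $\overline P$ is continuous exactly when each point of $P$ has a clopen preimage. In particular, $(\Gamma,e)\mapsto[e]_\Gamma$ is continuous.

Permutations of $\N$ act on $P$ coordinatewise and fix $\infty$. Let $G_n$ be the finite group of permutations of $\N$ that fix every $i>n+1$, and let
\[
 G=\prod_{n\in\N}G_n
\]
be the compact product group. The $n$th coordinate of $g\in G$ is written $g_n$. Put $o=(0,1)\in P$. Every $e\in P$ belongs to the orbit $G_no$ for all large $n$. Finally, fix a sequence
\[
 c:\N\to G
\]
that takes each value in a countable dense subset of $G$ infinitely often.

\subsection{Asymptotic pairs}

Points $x,x'$ of a system $(X,T)$ are \emph{forward asymptotic} if $d(T^tx,T^tx')\to0$ as $t\to+\infty$, and \emph{backward asymptotic} if this holds as $t\to-\infty$. By compactness, these notions do not depend on the compatible metric $d$ and are preserved by conjugacies.

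\begin{lemma}\label{lem:asymptotic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $M,M'$ be minimal subsystems of one system. If a point of $M$ is forward or backward asymptotic to a point of $M'$, then $M=M'$.
\item Let $p,q$ be continuous equivariant maps from a minimal system $(X,T)$ to another system. If $p(x)$ and $q(x)$ are forward asymptotic for some $x\in X$, then $p=q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Distinct minimal subsystems are disjoint compact sets and hence lie at positive distance. This gives (i). In (ii), the set where $p$ and $q$ agree is closed and invariant. It contains every cluster point of $(T^tx)_{t\geq0}$, so it equals $X$.
\end{proof}

\section{A family of minimal extensions}\label{sec:systems}

\subsection{The construction}

Let $O$ be the group of $2$-adic integers and $\nu$ the $2$-adic valuation, with $\nu(0)=\infty$. The rotation $z\mapsto z+1$ is a minimal isometry of $O$. For $n\in\N$, the sets $\{\nu=n\}$ and $\{\nu\geq n\}$ are clopen.

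\begin{definition}\label{def:systems}
Let $Y$ be the set of pairs $(z,y)\in O\times G^{\Z}$ such that, for all $t\in\Z$ and $n\in\N$,
\begin{equation}\label{eq:morse}
 y(t+1)=y(t)\,c(n)\qquad\text{whenever }\nu(z+t)=n.
\end{equation}
Let $X_\Gamma$ be the set of triples $(z,y,a)\in Y\times\overline\Gamma^{\Z}$ such that, for all $t\in\Z$ and $n\in\N$,
\begin{equation}\label{eq:mark}
 a(t)=[\,y(t)_n\,o\,]_\Gamma\qquad\text{whenever }\nu(z+t)=n.
\end{equation}
\end{definition}

Neither equation applies at a time $t$ with $z+t=0$. For each $t$ and $n$ the conditions are closed, so $Y$ and $X_\Gamma$ are compact. Both are systems under the homeomorphism $\sigma$ that adds $1$ to $z$ and shifts the sequences to the left. For every $\Gamma$, we write $\pi:X_\Gamma\to Y$ for the equivariant projection $(z,y,a)\mapsto(z,y)$. The group $G$ acts continuously on $Y$ by
\[
 g(z,y)=(z,gy),\qquad (gy)(t)=g\,y(t),
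\]
and this action commutes with $\sigma$.

Call a point of $Y$ or $X_\Gamma$ \emph{regular} if $z\notin\Z$, and \emph{singular} otherwise. The singular points are the iterates of the points over $z=0$. Solving \eqref{eq:morse} recursively, and then applying \eqref{eq:mark}, describes all the fibres over $O$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $z\notin\Z$. For each $u\in G$, exactly one point of $Y$ over $z$ has $y(0)=u$, and this point has exactly one preimage in $X_\Gamma$. In particular, $G$ is transitive on the fibre of $Y$ over $z$.
\item\label{F2} Let $z=0$. The values $y(0)=u$, $y(1)=v$ and $a(0)=e$ may be chosen freely in $G\times G\times\overline\Gamma$. They determine a point $\pt{u,v,e}\in X_\Gamma$, and $u,v$ determine its image $\pt{u,v}\in Y$. The coordinates at times $t<0$ depend only on $u$, and those at times $t>0$ depend only on $v$.
\end{enumerate}

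It follows that $\pi$ is onto. By compactness, $(u,v,e)\mapsto\pt{u,v,e}$ is a homeomorphism from $G\times G\times\overline\Gamma$ onto the fibre of $X_\Gamma$ over $0$.

\begin{lemma}\label{lem:approx}
Let $u,v\in G$, and let $n_k\to\infty$ satisfy $c(n_k)\to u^{-1}v$. For every $e\in\Gamma$, there are regular points $x_k=(z_k,y_k,a_k)\in X_\Gamma$ such that $x_k\to\pt{u,v,e}$ and, for all large $k$,
\[
 \nu(z_k)=n_k,\qquad y_k(0)_{n_k}\,o=e.
\]
The regular points are dense in $X_\Gamma$ and in $Y$.
\end{lemma}
\begin{proof}
Put $z_k=2^{n_k}/3\in O\setminus\Z$. For large $k$, obtain $u^{(k)}\in G$ from $u$ by replacing its $n_k$th coordinate with a permutation that sends $o$ to $e$. Let $x_k$ be the point over $z_k$ with $y_k(0)=u^{(k)}$. Then
\[
 z_k\to0,\qquad y_k(0)\to u,\qquad y_k(1)=u^{(k)}c(n_k)\to v,\qquad a_k(0)=e.
\]
By \ref{F2}, the only possible cluster point of $(x_k)$ is $\pt{u,v,e}$, so the sequence converges to it.

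By the choice of $c$, a suitable sequence $(n_k)$ exists for all $u,v$. The closure of the set of regular points therefore contains every $\pt{u,v,e}$ with $e\in\Gamma$. Since $\Gamma$ is infinite, it also contains every $\pt{u,v,\infty}$. Being invariant, it is all of $X_\Gamma$. Applying $\pi$ gives density in $Y$.
\end{proof}

\subsection{Minimality and singular points}

\begin{proposition}\label{prop:minimal}
The systems $Y$ and $X_\Gamma$ are minimal, and $X_\Gamma$ is a Cantor space.
\end{proposition}
\begin{proof}
Let $M$ be a minimal subsystem of $Y$. It projects onto $O$, so the compact set $GM$ contains all regular points by \ref{F1}. Lemma~\ref{lem:approx} gives $GM=Y$. Each $gM$ is minimal, so every point of $Y$ lies in a minimal subsystem.

By \ref{F2}, the point $\pt{u,v}$ is backward asymptotic to $\pt{u,v'}$, which is forward asymptotic to $\pt{u',v'}$. By Lemma~\ref{lem:asymptotic}(i), the whole fibre over $0$ lies in one minimal subsystem. Every minimal subsystem meets this fibre, so there is only one, and it equals $Y$.

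A nonempty closed invariant subset of $X_\Gamma$ now projects onto $Y$. It contains all regular points by \ref{F1}, and so equals $X_\Gamma$ by Lemma~\ref{lem:approx}. Finally, $X_\Gamma$ is zero-dimensional, and an infinite minimal system has no isolated points.
\end{proof}

\begin{lemma}\label{lem:singular}
A point of $X_\Gamma$ is singular if and only if it is forward asymptotic to a different point.
\end{lemma}
\begin{proof}
The points $\pt{u,v,e}$ and $\pt{u',v,e}$ are forward asymptotic, and so are their iterates. Conversely, suppose that $(z,y,a)$ is regular and forward asymptotic to $(z',y',a')$. The rotation is an isometry, so $z=z'$. By \eqref{eq:morse}, the element $y'(t)y(t)^{-1}$ is independent of $t$. It tends to $1$ as $t\to+\infty$, so $y=y'$. Then $a=a'$ by \eqref{eq:mark}.
\end{proof}

\section{Invariance and the Borel construction}\label{sec:invariance}

\subsection{Lifting a graph isomorphism}

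\begin{proposition}\label{prop:invariance}
If $\Gamma\cong\Delta$, then $X_\Gamma\cong X_\Delta$.
\end{proposition}
\begin{proof}
Let $f$ be a permutation of $\N$ with $f[\Gamma]=\Delta$. For each $n$, choose $g_n\in G_n$ that agrees with $f$ on the set $\{i\leq n+1:f(i)\leq n+1\}$. For every $e\in P$, we then have $g_ne=fe$ for all large $n$. Put $g=(g_n)_n$, and define $h(z,y,a)=(z,gy,b)$, where
\[
 b(t)=\begin{cases}
 [\,g_n\,y(t)_n\,o\,]_\Delta,&\nu(z+t)=n<\infty,\\
 f\,a(t),&z+t=0.
 \end{cases}
\]
This map takes $X_\Gamma$ into $X_\Delta$ and commutes with $\sigma$. It is bijective by \ref{F1} and \ref{F2}. By compactness and equivariance, it remains to show that $b(0)$ is a continuous function of $(z,y,a)$. We check that the set $\{b(0)=fe\}$ is clopen for each $e\in\Gamma$.

Choose $N$ with $g_ne=fe$ for all $n\geq N$. If $\nu(z)=n$ and $N\leq n<\infty$, then
\[
 b(0)=fe\iff g_n\,y(0)_n\,o=g_ne\iff y(0)_n\,o=e\iff a(0)=e.
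\]
For $z=0$, the first and last conditions are equivalent by definition. Thus $\{b(0)=fe\}$ agrees with the clopen set $\{a(0)=e\}$ on the clopen set $\{\nu(z)\geq N\}$. On each of the finitely many clopen sets $\{\nu(z)=n\}$ with $n<N$, the value $b(0)$ depends only on $y(0)_n$ and is locally constant. Hence $\{b(0)=fe\}$ is clopen.
\end{proof}

\subsection{Passing to homeomorphisms of $C$}

\begin{lemma}\label{lem:coding}
There is a continuous map $\Gamma\mapsto T_\Gamma$ from $\Gr$ to $\Min(C)$ such that $(C,T_\Gamma)\cong(X_\Gamma,\sigma)$.
\end{lemma}
\begin{proof}
Identify the Cantor space $O\times G^{\Z}\times\overline P^{\Z}$ with $C$ once and for all. Each $X_\Gamma$ is then a perfect subset of $C$, invariant under the one homeomorphism $\sigma$. The complete graph $P$ belongs to $\Gr$. By \ref{F1} and \ref{F2}, the set $X_\Gamma$ is the image of the compact set $X_P$ under
\[
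 (z,y,a)\longmapsto\bigl(z,y,([a(t)]_\Gamma)_{t\in\Z}\bigr),
\]
which is jointly continuous in $\Gamma$ and $(z,y,a)$. Hence $\Gamma\mapsto X_\Gamma$ is continuous in the Hausdorff metric. Equivalently, each level of the binary tree of prefixes of points of $X_\Gamma$ is a locally constant function of $\Gamma$.

Let $\Phi_\Gamma:X_\Gamma\to C$ be the usual homeomorphism of a perfect set with $C$: it keeps the digit $x(m)$ when the prefix $x\upharpoonright m$ has two successors in the tree, and deletes it otherwise. Put $T_\Gamma=\Phi_\Gamma\sigma\Phi_\Gamma^{-1}$. Each digit of $\Phi_\Gamma(x)$, or of $\Phi_\Gamma^{-1}(x)$, is determined by finitely many digits of $x$ and finitely many levels of the tree. These two maps are therefore jointly continuous in $(\Gamma,x)$ on their domains, and so is $(\Gamma,x)\mapsto T_\Gamma(x)$. Since $C$ is compact, $\Gamma\mapsto T_\Gamma$ is continuous for uniform convergence. Each $T_\Gamma$ is minimal by Proposition~\ref{prop:minimal}.
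\end{proof}

\section{Recovering the graph}\label{sec:recovery}

We first show that a conjugacy acts on the base $Y$ through a shift and an element of $G$.

\begin{lemma}\label{lem:rigidity}
If $X_\Gamma\cong X_\Delta$, there are a conjugacy $h:X_\Gamma\to X_\Delta$ and an element $g\in G$ such that $\pi h=g\pi$.
\end{lemma}
\begin{proof}
Let $h$ be any conjugacy, and let $x=\pt{1,1,\infty}\in X_\Gamma$. By Lemma~\ref{lem:singular}, the point $h(x)$ is singular. After composing $h$ with a power of $\sigma$, we may assume that $h(x)$ lies over $0$. Then $\pi h(x)=\pt{u,g}$ for some $u,g\in G$. This point is forward asymptotic to $g\pi(x)=\pt{g,g}$ by \ref{F2}. Apply Lemma~\ref{lem:asymptotic}(ii) to the maps $\pi h$ and $g\pi$.
\end{proof}

\begin{proposition}\label{prop:recovery}
If $X_\Gamma\cong X_\Delta$, then $\Gamma\cong\Delta$.
\end{proposition}
\begin{proof}
Take $h$ and $g$ from Lemma~\ref{lem:rigidity}. Since $h$ maps the $\pi$-fibre over $\pt{1,1}$ onto the $\pi$-fibre over $\pt{g,g}$, there is a homeomorphism $\beta:\overline\Gamma\to\overline\Delta$ with
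\[
 h\pt{1,1,e}=\pt{g,g,\beta(e)}\qquad(e\in\overline\Gamma).
\]
It preserves isolated points, so it restricts to a bijection $\Gamma\to\Delta$.

Fix one sequence $n_k\to\infty$ with $c(n_k)\to1$. Given $e\in\Gamma$, take the points $x_k=(z_k,y_k,a_k)$ converging to $\pt{1,1,e}$ provided by Lemma~\ref{lem:approx}. Their images have the form $h(x_k)=(z_k,gy_k,b_k)$, and \eqref{eq:mark} gives $b_k(0)=[g_{n_k}e]_\Delta$ for large $k$. By continuity of $h$, these marks converge to the isolated point $\beta(e)\in\Delta$. Therefore, for every $e\in\Gamma$,
\begin{equation}\label{eq:limit}
 g_{n_k}e=\beta(e)\qquad\text{for all large }k.
\end{equation}

Every vertex $i$ lies on an edge of $\Gamma$, so \eqref{eq:limit} shows that $g_{n_k}(i)$ is eventually constant. Call its final value $f(i)$. As a pointwise limit of permutations, $f$ is injective. Moreover, $\beta(i,j)=(f(i),f(j))$ for $(i,j)\in\Gamma$, so $f[\Gamma]=\Delta$. Every vertex lies on an edge of $\Delta$, so $f$ is also onto. Thus $f$ is an isomorphism from $\Gamma$ to $\Delta$.
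\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:invariance} and~\ref{prop:recovery}, the continuous map of Lemma~\ref{lem:coding} satisfies
\[
 \Gamma\cong\Delta\quad\Longleftrightarrow\quad T_\Gamma\cong T_\Delta\qquad(\Gamma,\Delta\in\Gr).
\]
Composing it with the reduction to $\Gr$ from Section~\ref{sec:parameters} proves the first assertion. With Proposition~\ref{prop:graphs}, this gives a Borel reduction of $\ES$ to conjugacy on $\Min(C)$.

For the opposite reduction, we recall the standard argument \cite{CG}. Enumerate the Boolean algebra of clopen subsets of $C$, and assign to $T\in\Min(C)$ this algebra together with the automorphism $U\mapsto T[U]$. The assignment is continuous, and Stone duality shows that it reduces conjugacy to isomorphism of countable structures. Proposition~\ref{prop:graphs} completes the proof.
\end{proof}

\section{Limitations}

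All our systems factor onto the dyadic odometer, so the argument gives no lower bound for weakly mixing minimal systems. It also gives none for minimal subshifts over finite alphabets. Conjugacy of such subshifts is a countable Borel equivalence relation, so infinite alphabets cannot be avoided in a reduction from graph isomorphism.

\begin{thebibliography}{99}

\bibitem{BK}
H.~Becker and A.~S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{CG}
R.~Camerlo and S.~Gao, \emph{The completeness of the isomorphism relation for countable Boolean algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 491--518.

\bibitem{CP}
M.~I. Cortez and S.~Petite, \emph{On the centralizers of minimal aperiodic actions on the Cantor set}, arXiv:1807.04654.

\bibitem{DDSWY}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu and Y.~Yang, \emph{The Borel complexity of conjugacy for Cantor minimal systems}, arXiv:2609.12031.

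\bibitem{DDSWY2}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu and Y.~Yang, \emph{The Borel complexity of conjugacy for minimal compact systems}, arXiv:2612.11836.

\bibitem{DGKKK}
K.~Deka, F.~Garc\'ia-Ramos, K.~Kasprzak, P.~Kunde and D.~Kwietniak, \emph{The conjugacy and flip conjugacy problem for Cantor minimal systems}, arXiv:2609.14656.

\bibitem{DDMP}
S.~Donoso, F.~Durand, A.~Maass and S.~Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 64--95.

\bibitem{DD}
T.~Downarowicz and F.~Durand, \emph{Factors of Toeplitz flows and other almost 1-1 extensions over group rotations}, Math. Scand. \textbf{90} (2002), 57--72.

\bibitem{Foreman}
M.~Foreman, \emph{The complexity of the structure and classification of dynamical systems}, arXiv:2203.10655.

\bibitem{FS}
H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

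\bibitem{Kaya}
B.~Kaya, \emph{The complexity of topological conjugacy of pointed Cantor minimal systems}, arXiv:1508.07699.

\bibitem{Keane}
M.~Keane, \emph{Generalized Morse sequences}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{10} (1968), 335--353.

\bibitem{KNT}
A.~S. Kechris, A.~Nies and K.~Tent, \emph{The complexity of topological group isomorphism}, J. Symbolic Logic \textbf{83} (2018), 1190--1203.

\bibitem{LU}
M.~C. Laskowski and D.~S. Ulrich, \emph{Most(?) theories have Borel complete reducts}, arXiv:2103.09724.

\end{thebibliography}
\end{document}
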